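\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Unique factorization of tensor products for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms between tensor products of finite dimensional
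irreducible modules of the Lie superalgebras $\gl(m|n)$, $\fsl(m|n)$ ($m\ne n$),
$\osp(M|2n)$, $D(2,1;a)$, $F(4)$ and $G(3)$. The atypical factors are unique up
to order and one dimensional twists, whatever their degree of atypicality. The
typical factors are unique up to an explicit exchange of components, and every
such exchange yields an isomorphism. The main step is that an atypical
irreducible character has no proper Weyl group invariant factor. We also prove
unique factorization for the periplectic superalgebra $\pe(n)$.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. All modules are finite dimensional and $\Z/2$-graded, and the
Cartan subalgebra acts semisimply on them.

\subsection{}
The following theorem is due to Rajan \cite{rajan}.

\begin{theorem}\label{rajanthm}
A tensor product of non-trivial irreducible modules of a finite dimensional
simple Lie algebra determines its factors up to order.
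\end{theorem}

Venkatesh and Viswanath \cite{vv} gave a new proof, which extends to
symmetrizable Kac-Moody algebras. They take the logarithm of the Weyl numerator
and examine its lowest term involving all the simple roots. The coefficient of
this term is an invariant of the Dynkin graph, and is non-zero exactly when the
graph is connected.

It is natural to ask what happens for the basic Lie superalgebras. Their
irreducible modules are either \emph{typical} or \emph{atypical}. Typical
characters are given by a formula of Weyl type \cite{kac}. Reif and Venkatesh
\cite{rv} observed that products of such characters can coincide in non-trivial
ways, and that, for lack of complete reducibility, this does not decide whether
the tensor products are isomorphic. Das and Pattanayak \cite{dp} gave sufficient
conditions for unique factorization when all factors are typical. Under
additional hypotheses they also treated singly atypical modules of $\fsl(m|n)$,
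$\osp(2|2n)$, $F(4)$ and $G(3)$. These arguments start from a closed character
formula, and no formula of Weyl type holds for general atypical modules. To our
knowledge, the question has remained open for them, and so for arbitrary products
of irreducible modules.

In this paper we answer it with no restriction on the factors. Except in
theorem \ref{perithm} and \S\ref{peri}, $\g$ is one of the following, with
$m,n\ge1$:
\begin{itemize}
\item[] \emph{type I}: \ $\gl(m|n)$, \ $\fsl(m|n)$ with $m\neq n$, \ $\osp(2|2n)$;
\item[] \emph{type II}: \ $\osp(M|2n)$ with $M\ge3$, \ $D(2,1;a)$, \ $F(4)$, \ $G(3)$.
\end{itemize}
Kac's character formula attaches to each typical irreducible module $V$ a dominant
weight $\nu(V)$ of a certain root system $\Phi$ (see \S\ref{typical}). For an
irreducible component $\Psi$ of $\Phi$, let $\nu_\Psi(V)$ be the restriction of
$\nu(V)$ to the coroots of $\Psi$. Our main result is:

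\begin{theorem}\label{mainthm}
Let $V_1,\dots,V_r$ and $V'_1,\dots,V'_s$ be irreducible $\g$-modules of dimension
greater than one, the typical ones being listed first. Then
\begin{equation}\label{maineq}
V_1\otimes\cdots\otimes V_r\cong V'_1\otimes\cdots\otimes V'_s
\end{equation}
up to a parity shift if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $r=s$, and the two sides have the same number $t$ of typical factors.
\item[(b)] There are a permutation $\sigma$ of $\{t+1,\dots,r\}$ and one
dimensional modules $Z_i$ such that $V_i\otimes Z_i\cong V'_{\sigma(i)}$ for $t<i\le r$.
\item[(c)] For each component $\Psi$ of $\Phi$, there is a permutation $\sigma_\Psi$ of
$\{1,\dots,t\}$ such that $\nu_\Psi(V_i)=\nu_\Psi(V'_{\sigma_\Psi(i)})$ for $1\le i\le t$.
\item[(d)] The highest weights of the $V_i$ and those of the $V'_j$ have the same sum.
\end{enumerate}
\end{theorem}

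The proof rests on a primality statement. Let $W$ be the Weyl group and $Q$ the
root lattice. Let $\cR$ be the set of non-zero elements of the group algebra
$\C[\h^*]$ whose support lies in a single coset of $Q$.

\begin{theorem}\label{primethm}
Let $V$ be an atypical irreducible $\g$-module. If $\ch V=FG$ with $W$-invariant
$F,G\in\cR$, then $F$ or $G$ is a monomial.
\end{theorem}

For the periplectic superalgebra, the same method shows that no exchange occurs.

\begin{theorem}\label{perithm}
Let $\g=\pe(n)$, $n\ge2$. If \eqref{maineq} holds for irreducible modules of
dimension greater than one, then $r=s$, and there are a permutation $\sigma$ and
one dimensional modules $Z_i$ with $V_i\otimes Z_i\cong V'_{\sigma(i)}$ for all $i$.
\end{theorem}

\begin{remark}
If $t\le1$ in theorem \ref{mainthm}, then all the factors are unique up to order
and one dimensional twists (\S\ref{suff}). For $t\geq 2$ the permutations
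$\sigma_\Psi$ may differ from one another, and in type I the central characters of
$\g_{\bar0}$ may be redistributed among the typical factors.
\end{remark}

\begin{remark}
For simple Lie algebras, Rajan \cite{rajan2} studied the irreducibility of
characters after removing certain factors of Weyl denominator type. Theorem
\ref{primethm} shows that no such factors arise for atypical modules.
\end{remark}

\begin{remark}
As is customary, $\gl(n|n)$ stands in for the series $A(n-1,n-1)$. We do not treat
$\fsl(n|n)$, $\mathfrak{psl}(n|n)$ or the queer series. The algebra $\osp(1|2n)$ has
no atypical modules, and is covered by \cite{dp}.
\end{remark}

\subsection{}
The role of the logarithm can be seen in an example. Let $\g=\gl(m|n)$, with simple
roots $\alpha_1,\dots,\alpha_l$, $l\ge2$, and put $X_i=e^{-\alpha_i}$. The standard
module and its dual have normalized characters
\[
f=1+X_1+X_1X_2+\cdots+X_1\cdots X_l,\qquad
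g=1+X_l+X_{l-1}X_l+\cdots+X_1\cdots X_l.
\]
The monomial $X_1\cdots X_l$ has coefficient $1$ in both $\log f$ and $\log g$, hence
coefficient $2$ in $\log fg$. For the irreducible module with the same highest weight
as the product, the coefficient is at most $1$, which is the value of the graph
invariant of \cite{vv} on a path. So $fg$ is not an irreducible character.

This coefficient can be estimated without any character formula. We show that in
type I every proper factorization of an atypical character would contain the above
configuration along some segment of the Dynkin diagram. The point is that the
factors, which are a priori only polynomials, inherit the divisibility conditions
that the subalgebras $\fsl(1|1)$ impose on characters. In type II these conditions
give a contradiction already on an edge of the weight polytope.

Notation is fixed in \S\ref{prelims}. In \S\ref{three} we state two propositions on
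factors of characters and deduce theorems \ref{mainthm} and \ref{primethm} from them.
They are proved in \S\ref{four}, which ends with theorem \ref{perithm}.

\section{Preliminaries}\label{prelims}

\subsection{}\label{roots}
Our general reference is \cite{musson}. Let $\h$ be a Cartan subalgebra of $\g$, let
$\Delta$ be the set of roots, and let $(\cdot,\cdot)$ be the form on $\h^*$ given by a
nondegenerate invariant even form on $\g$. A root $\beta$ is \emph{isotropic} if
$(\beta,\beta)=0$. It is then odd, and $\pm\beta$ are its only multiples in $\Delta$.
The isotropic roots span the same space as $\Delta$, and their root spaces generate
$[\g,\g]$ as an ideal.

A \emph{base} $\Pi$ is the set of simple roots of a positive system. It is a $\Z$-basis
of $Q$, and every isotropic root lies in some base. The parity of roots extends to a
homomorphism $Q\to\Z/2$. For $\alpha\in\Pi$ we choose root vectors $e_\alpha,f_\alpha$
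such that $[e_\alpha,f_\alpha]$ acts on weight $\mu$ by $(\mu,\alpha)$. The \emph{graph}
of $\Pi$ joins distinct $\alpha,\alpha'$ when $(\alpha,\alpha')\ne0$. If they are not
joined, $f_\alpha$ and $f_{\alpha'}$ supercommute.

In type II, the isotropic roots form one $W$-orbit and span $\h^*$.

In type I, every odd root is isotropic, and $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with
$\g_0=\g_{\bar 0}$. The roots of $\g_1$ form one $W$-orbit $O$, and there is a
$W$-invariant $\xi\in\h^*$ with $(\xi,\beta)=1$ for $\beta\in O$. Each irreducible
module is a quotient of a \emph{Kac module} $\Lambda(\g_{-1})\otimes V_0$, where $V_0$
is an irreducible $\g_0$-module. Since this is free over $\Lambda(\g_{-1})$,
\begin{equation}\label{socle}
\text{every non-zero submodule of a Kac module contains }
\Lambda^{\mathrm{top}}(\g_{-1})\otimes V_0 .
\end{equation}

\subsection{}\label{ring}
The set $\cR$ is closed under multiplication and contains the ordinary characters
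$\ch V=\sum_\mu(\dim V_\mu)\,e^\mu$ of irreducible modules. Each of its elements is a
monomial times an element of the Laurent polynomial ring $\C[Q]$. Hence factorization
into primes in $\cR$ is unique up to monomials. For isotropic $\beta$, the element
$1+e^{-\beta}$ is prime, since $\beta$ belongs to a basis of $Q$.

Let $\ell:\h^*\to\R$ be $\R$-linear. The \emph{top part} $F^\ell$ of $F\in\cR$ is the sum
of the terms of $F$ on which $\ell$ is largest. We have $(FG)^\ell=F^\ell G^\ell$.
Consequently, if the support of $F$ lies in a translate of a real subspace, the same holds
for each factor of $F$. If $V$ is irreducible, the PBW theorem shows that
\begin{equation}\label{top}
(\ch V)^\ell\text{ is the character of an irreducible module of }\
\g^\ell:=\h\oplus\bigoplus_{\ell(\gamma)=0}\g_\gamma .
\end{equation}
The same statement holds with $\g^\ell$ in place of $\g$.

Fix a base $\Pi$, and put $X_\alpha:=e^{-\alpha}$ for $\alpha\in\Pi$. If $V$ has highest
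weight $\lambda$, then $\chi:=e^{-\lambda}\ch V$ is a polynomial in the $X_\alpha$ with
constant term $1$. So each factor $F$ of $\ch V$ is uniquely a scalar multiple of
$e^\eta f$, where $f$ is a polynomial in the $X_\alpha$ with constant term $1$. We call
$\eta$ the \emph{leading weight} and $f$ the \emph{normalization} of $F$ for $\Pi$. The
coefficient of $e^{-\gamma}$ in $f$ is denoted $f[\gamma]$.

For $J\subset\Pi$, let $f_J$ be obtained from $f$ by setting $X_\alpha=0$ for
$\alpha\notin J$. In the terminology of \cite{vv}, $\prod_{\alpha\in J}X_\alpha$ is the
lowest regular monomial in the remaining variables. We define
\[
c_J(f):=\text{the coefficient of }\textstyle\prod_{\alpha\in J}X_\alpha\text{ in }\log f .
\]
Then $c_J(fg)=c_J(f)+c_J(g)$, and $c_J(f)=0$ if $f$ does not involve one of the
$X_\alpha$, $\alpha\in J$.

For isotropic $\beta$ and $d\in\C$, let $F_{\beta,d}$ be the sum of those terms $e^\mu$ of
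$F$, with their coefficients, for which $(\mu,\beta)=d$.

\begin{definition}
An element $F\in\cR$ is \emph{supersymmetric} if it is $W$-invariant and $1+e^{-\beta}$
divides $F_{\beta,d}$ for all isotropic $\beta$ and all $d\neq0$.
\end{definition}

Up to signs, this is the condition by which Sergeev and Veselov \cite{sv} describe the
supercharacter ring.

\subsection{}\label{typical}
Fix a positive system, with Weyl vector $\rho$. A weight $\lambda$, and the irreducible
module with that highest weight, are \emph{typical} if $(\lambda+\rho,\beta)\ne0$ for all
isotropic $\beta$.

Let $\Phi$ be the set of non-isotropic roots $\alpha$ such that $\alpha/2\notin\Delta$. It is
a root system with Weyl group $W$. It equals the set of even roots, except that it has type
$B_m\times B_n$ for $\osp(2m+1|2n)$ and contains the odd roots $\pm\delta$ in place of
$\pm2\delta$ for $G(3)$. On the real span of a component $\Psi$ of $\Phi$, the form is a
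non-zero multiple of a definite form, so this span contains no isotropic root. Let $\rho_\Phi$
be half the sum of the positive roots in $\Phi$, and put
\[
A_\mu:=\sum_{w\in W}\sgn(w)\,e^{w\mu},\qquad
S_\nu:=\frac{A_{\nu+\rho_\Phi}}{A_{\rho_\Phi}},\qquad
D:=\prod_{\beta>0\text{ isotropic}}(e^{\beta/2}+e^{-\beta/2}).
\]
The Verma module of highest weight $\mu$ has character $e^{\mu+\rho}D/A_{\rho_\Phi}$. Kac's
formula \cite{kac} for a typical irreducible $V$ of highest weight $\lambda$ reads
\begin{equation}\label{kacformula}
\ch V=D\,A_{\lambda+\rho}/A_{\rho_\Phi}=D\,S_{\nu(V)} .
\end{equation}
Here $\nu(V)$ is the dominant integral weight of $\Phi$ such that $\nu(V)+\rho_\Phi$ is
$W$-conjugate to $\lambda+\rho$. Up to a monomial, $S_{\nu(V)}$ is the product over $\Psi$ of
the Weyl characters of $\Psi$ with highest weights $\nu_\Psi(V)$.

We also use the following standard facts \cite{kac,musson}. Typical irreducible modules are
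projective. Two weights with the same central character are both typical or both atypical.
In type I, an irreducible Kac module is typical.

\section{Proof of the main theorem}\label{three}

\subsection{}
We begin with some known properties of characters.

\begin{lemma}\label{known}
Let $V$ be an irreducible $\g$-module.
\begin{enumerate}
\item[(a)] $\ch V$ is supersymmetric.
\item[(b)] If $\dim V>1$, then two weights of $V$ differ by an isotropic root.
\item[(c)] If $V$ is atypical and $\beta$ is isotropic, then $1+e^{-\beta}$ does not divide $\ch V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the sum of the weight spaces $V_\mu$ with $(\mu,\beta)=d\ne0$. On $U$ we have
$e_\beta^2=f_\beta^2=0$ and $e_\beta f_\beta+f_\beta e_\beta=d$. So $U=U'\oplus f_\beta U'$, where
$U'=\ker e_\beta|_U$ and $f_\beta$ is injective on $U'$.

(b) Otherwise all isotropic root spaces, and hence $[\g,\g]$, act by zero.

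(c) Suppose first that $\g$ has type I. If $1+e^{-\beta}$ divides $\ch V$, then so does $D$, by
$W$-invariance. Then $V$ has at least $\dim\g_{-1}+1$ non-zero layers for the $\Z$-grading. By
\eqref{socle}, $V$ is a Kac module, so it is typical.

In type II we use the Duflo-Serganova functor. Let $x=e_\beta$. The space
$V_x:=\ker x/\im x$ is a module for $\g_x:=\ker\ad x/\im\ad x$, and $\ker\beta\subset\h$ maps
onto a Cartan subalgebra of $\g_x$. We need the following theorem: \emph{if $V$ is irreducible
and atypical, then $V_x$ is non-zero, and no irreducible $\g_x$-module occurs in $V_x$ together
with its parity shift}. For $\osp(M|2n)$ this is part of the description of $V_x$ by Gorelik
and Heidersdorf \cite{gh}; see \cite{ghss} for a statement that includes the exceptional
algebras. It implies that $V_x$ has non-zero supercharacter. Since $x$ is odd and commutes with
$\ker\beta$, the supercharacters of $V$ and $V_x$ agree on $\ker\beta$. But if $1+e^{-\beta}$
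divided $\ch V$, then $1-e^{-\beta}$ would divide the supercharacter of $V$, which would
therefore vanish on $\ker\beta$.
\end{proof}

The following two propositions contain the substance of the argument.

\begin{proposition}\label{inherit}
Let $V$ be irreducible and atypical, and let $\ch V=FG$ with $W$-invariant $F,G\in\cR$. Then
$e^{-\zeta}F$ and $e^{\zeta}G$ are supersymmetric for some $W$-invariant $\zeta\in\h^*$.
\end{proposition}

\begin{proposition}\label{key}
Let $V$ be irreducible, and let $\ch V=FG$ with $F$ and $G$ supersymmetric. Then $F$ or $G$ is a
monomial.
\end{proposition}

Together they give theorem \ref{primethm}. Their proofs occupy \S\ref{four}. We first draw the
consequences.

\begin{lemma}\label{primes}
Let $V,V'$ be atypical irreducible modules of dimension greater than one.
\begin{enumerate}
\item[(a)] Up to a monomial, $\ch V$ is the product of the distinct $W$-conjugates of one prime.
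\item[(b)] $\ch V$ is coprime to every typical irreducible character.
\item[(c)] If $\ch V$ and $\ch V'$ have a common prime factor, then $V\otimes Z\cong V'$ for some
one dimensional module $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By lemma \ref{known}(b), $\ch V$ has a prime factor. Let $F$ be the product of its
conjugates, taken up to monomials and without repetition. Then $F$ divides $\ch V$, and each $wF$
is a monomial multiple of $F$. Multiply $F$ by a monomial so that the barycentre of its support is
$0$. Then $wF=c_wF$ for scalars $c_w$. The homomorphism $e^\mu\mapsto1$ sends $\ch V$ to $\dim V$,
so it does not kill $F$, and hence $c_w=1$. By theorem \ref{primethm}, $\ch V/F$ is a monomial.

(b) By lemma \ref{known}(c), $\ch V$ is coprime to $D$. If it shares a prime with a Weyl character
of a component $\Psi$, then it divides that character, by (a). Its support then lies in a translate
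of $\R\Psi$, which contradicts lemma \ref{known}(b). Now apply \eqref{kacformula}.

(c) By (a), $\ch V'=c\,e^\mu\ch V$ for some $c$ and $\mu$. For isotropic $\beta$, lemma \ref{known}
shows that $d=0$ is the only value for which $1+e^{-\beta}$ does not divide $(\ch V)_{\beta,d}$. The
same holds for $V'$, so $(\mu,\beta)=0$. Thus $\mu$ is orthogonal to all roots, and is the weight of
a one dimensional module $Z$. The irreducible modules $V\otimes Z$ and $V'$ have the same highest
weight, and are isomorphic when the parity of $Z$ is suitably chosen.
\end{proof}

\subsection{}\label{nec}
We prove that conditions (a)--(d) of theorem \ref{mainthm} are necessary. Equation \eqref{maineq}
gives $\prod\ch V_i=\prod\ch V'_j$, and a comparison of highest weights gives (d).

By lemma \ref{primes} and unique factorization, the atypical factors on the two sides correspond
bijectively up to one dimensional twists. Cancelling them, we find that the products of the typical
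characters agree up to a monomial.

Fix an isotropic root $\beta$. The prime $1+e^{-\beta}$ divides $D$ exactly once. It divides no Weyl
character of a component $\Psi$, since $\beta\notin\R\Psi$. So it divides each typical character
exactly once, and the numbers of typical factors agree. This proves (a) and (b).

Now cancel $D^t$ and normalize the Weyl characters to have constant term $1$. They become
polynomials in the variables $e^{-\alpha}$, with $\alpha$ a simple root of $\Phi$, and different
components involve disjoint sets of variables. Setting the variables outside $\Psi$ equal to zero,
we get an equality between two products of $t$ normalized Weyl characters of $\Psi$. Multiply by the
$t$-th power of the normalized Weyl denominator. By \cite[theorem 4]{vv}, a product of normalized
Weyl numerators of an irreducible root system determines the multiset of their highest weights. This
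gives (c).

\subsection{}\label{suff}
Conversely, assume (a)--(d), and let $P$ and $P'$ be the two sides of \eqref{maineq}. By (a)--(c) and
\eqref{kacformula}, their characters agree up to a monomial. By (d), they are equal.

Suppose $t\le1$, and let $Z$ be the tensor product of the $Z_i$. If $t=0$, then $Z$ has weight zero.
If $t=1$, then $\ch V_1=\ch(V'_1\otimes Z)$, so $V_1\cong V'_1\otimes Z$ up to parity. In both cases
\eqref{maineq} follows.

Suppose $t\geq2$. The parity of each weight space of $P$ or $P'$ is determined by that of the highest
weight space. After a parity shift, we may assume that these parities are the same for $P$ and $P'$.
Both modules are projective, so they are determined by their maximal semisimple quotients. It
therefore suffices to express $\dim\Hom_\g(P,L)$, for irreducible $L$, in terms of $\ch P$ and $\ch L$.
Here homomorphisms of both parities are counted.

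Write $P=V_1\otimes V_2\otimes M$ and $\nu_i=\nu(V_i)$, and let a bar denote the involution
$e^\mu\mapsto e^{-\mu}$. As $V_1$ is projective and irreducible, $\dim\Hom_\g(P,L)$ is the multiplicity
of $V_1$, up to parity, in $N:=V_2^*\otimes M^*\otimes L$. We have
\[
\ch N=D\,y,\qquad\text{where}\quad y:=\overline{S_{\nu_2}\ch M}\;\ch L .
\]
Let $T$ be a composition factor of $N$, and expand $\ch T\cdot A_{\rho_\Phi}/D$ as a formal series. If
$T$ is typical, the result is $A_{\nu(T)+\rho_\Phi}$. If $T$ is atypical, then $\ch T$ is a possibly
infinite combination of characters of Verma modules with atypical highest weights. Every exponent in
the series is then orthogonal to an isotropic root, and so differs from $\nu_1+\rho_\Phi$.

Hence the multiplicity of $V_1$ in $N$ is the coefficient of $e^{\nu_1+\rho_\Phi}$ in $yA_{\rho_\Phi}$.
Since $yA_{\rho_\Phi}$ is $W$-anti-invariant, this coefficient is $|W|^{-1}$ times the constant term of
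\[
\overline{A_{\nu_1+\rho_\Phi}}\;y\,A_{\rho_\Phi}
=A_{\rho_\Phi}\,\overline{A_{\rho_\Phi}}\;\;\overline{(\ch P/D^2)}\;\ch L .
\]
The right hand side depends only on $\ch P$ and $\ch L$. This completes the proof of theorem
\ref{mainthm}. \qed

\section{Proof of propositions \ref{inherit} and \ref{key}}\label{four}
In this section, $V$ is irreducible and $\ch V=FG$ with $W$-invariant $F,G\in\cR$.

\subsection{}\label{inheritproof}
We prove proposition \ref{inherit}. Let $\beta$ be isotropic. Giving $e^\mu$ the degree $(\mu,\beta)$
makes $\C[Q]/(1+e^{-\beta})$ an integral domain graded by a subgroup of $\C$. This subgroup is torsion
free, so it can be ordered. Comparing the highest and lowest components of a product, we see that every
factor of a non-zero homogeneous element is homogeneous.

By lemma \ref{known}(a) and (c), $\ch V$ is non-zero and homogeneous of degree $0$ modulo $1+e^{-\beta}$.
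We apply the previous remark after multiplying $F$ and $G$ by monomials to bring them into $\C[Q]$. It
shows that there is a unique $d_\beta\in\C$ such that $1+e^{-\beta}$ does not divide $F_{\beta,d_\beta}$,
and that the corresponding value for $G$ is $-d_\beta$.

Clearly $d_{-\beta}=-d_\beta$, and $d_{w\beta}=d_\beta$ by the invariance of $F$. In type II, $\beta$ is
conjugate to $-\beta$, so $d_\beta=0$ and we take $\zeta=0$. In type I, $d_\beta$ has a constant value $d$
on $O$, and we take $\zeta=d\,\xi$. \qed

\subsection{}\label{typeII}
From now on, $F$ and $G$ are supersymmetric.

\begin{lemma}\label{edge}
Let $\beta$ be isotropic, and suppose that some element of $W$ changes the sign of the function
$\mu\mapsto(\mu,\beta)$. Then this function vanishes on the support of $F$ or on the support of $G$.
\end{lemma}

\begin{proof}
Suppose that it takes non-zero values $a$ and $b$ on the two supports. Choose an $\R$-linear map
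$\varphi:\C\to\R$ with $\varphi(a)\varphi(b)\ne0$, and put $\ell(\mu):=\varphi((\mu,\beta))$. The values of
$\ell$ on each support are symmetric about $0$, so both maxima are positive. Hence $F^\ell$ and $G^\ell$ are
sums of components of non-zero degree, and both are divisible by $1+e^{-\beta}$. Thus $(1+e^{-\beta})^2$
divides $(\ch V)^\ell$.

Choose $\ell'$ vanishing on $\pm\beta$ and on no other root. Then $(1+e^{-\beta})^2$ also divides
$((\ch V)^\ell)^{\ell'}$. By \eqref{top}, the latter is the character of an irreducible module of
$\h\oplus\g_\beta\oplus\g_{-\beta}$. So it has the form $e^\mu$ or $e^\mu(1+e^{-\beta})$, a contradiction.
\end{proof}

In type II the lemma applies. Suppose that $(\cdot,\beta)$ vanishes on the support of $F$. By
$W$-invariance, this support is orthogonal to all isotropic roots. These span $\h^*$, so $F$ is a constant.
This proves proposition \ref{key} in type II.

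\subsection{}
In the next three subsections, including this one, $\g$ has type I. Given a base $\Pi$, let $\lambda$,
$\eta$, $\eta'$ be the leading weights and $\chi$, $f$, $g$ the normalizations of $\ch V$, $F$, $G$. Thus
$\lambda=\eta+\eta'$ and $\chi=fg$. Put
\[
\Pi(F):=\{\alpha\in\Pi:(\eta,\alpha)\ne0\},\qquad \Pi(G):=\{\alpha\in\Pi:(\eta',\alpha)\ne0\}.
\]
For $\alpha\in\Pi$ and $\gamma$ in the span of $\Pi\setminus\{\alpha\}$, consider the polynomial
$f_{\gamma,\alpha}(X):=\sum_k f[\gamma+k\alpha]\,X^k$. Supersymmetry gives:
\begin{enumerate}
\item[(S1)] if $\alpha$ is even, then $f_{\gamma,\alpha}(X)=X^{N}f_{\gamma,\alpha}(X^{-1})$, where
$N=\langle\eta-\gamma,\alpha^\vee\rangle$;
\item[(S2)] if $\alpha$ is isotropic and $(\eta-\gamma,\alpha)\neq0$, then $1+X$ divides $f_{\gamma,\alpha}$.
\end{enumerate}

The \emph{reflection} of $\Pi$ at $\alpha\in\Pi$ is the base of the positive system in which $\alpha$ is
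replaced by $-\alpha$. For even $\alpha$ it is $s_\alpha\Pi$. For isotropic $\alpha$ it is the odd reflection,
which replaces $\alpha$ by $-\alpha$, replaces each neighbour $\alpha'$ of $\alpha$ by $\alpha'+\alpha$, and
keeps the other simple roots.

\begin{lemma}\label{strings}
Let $\alpha\in\Pi$.
\begin{enumerate}
\item[(a)] $f_{0,\alpha}\ne1$ if and only if $\alpha\in\Pi(F)$. An isotropic root does not lie in both
$\Pi(F)$ and $\Pi(G)$.
\item[(b)] The leading weight of $F$ for the reflection of $\Pi$ at $\alpha$ is
$\eta-(\deg f_{0,\alpha})\,\alpha$.
\item[(c)] If $\Pi(F)$ is empty, then $F$ is a monomial.
\end{enumerate}
The same statements hold for $G$.
\end{lemma}

\begin{proof}
(a) If $\alpha$ is even, (S1) gives $\deg f_{0,\alpha}=\langle\eta,\alpha^\vee\rangle$. Let $\alpha$ be
isotropic. Then $f_{0,\alpha}\,g_{0,\alpha}=\chi_{0,\alpha}$ equals $1+X$ if $(\lambda,\alpha)\ne0$, and $1$
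otherwise. By (S2), at most one of $(\eta,\alpha)$ and $(\eta',\alpha)$ is non-zero. If one is non-zero, the
corresponding polynomial is $1+X$ and the other is $1$. If both vanish, both polynomials are $1$.

(b) Let $\ell$ vanish on $\alpha$ and be positive on the rest of $\Pi$. It has the same properties with respect
to $-\alpha$ and the reflected base. So $F^\ell$ is a scalar multiple of $e^\eta f_{0,\alpha}(e^{-\alpha})$, and
the two leading weights are the two ends of this string.

(c) Here $\eta$ is orthogonal to all roots, so by (a) and (b) it is unchanged by any sequence of reflections.
Reflecting repeatedly at simple roots that are positive for $\Pi$, we reach $-\Pi$. Thus $\eta$ is both the
highest and the lowest weight in the support of $F$.
\end{proof}

\subsection{}
We now make a choice of base. In the usual coordinates, let $\Pi$ be
\begin{gather*}
\eps_1-\eps_2,\ \dots,\ \eps_m-\delta_1,\ \dots,\ \delta_{n-1}-\delta_n
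\qquad\text{for }\gl(m|n)\text{ and }\fsl(m|n),\\
\delta_1-\delta_2,\ \dots,\ \delta_{n-2}-\delta_{n-1},\ \ \delta_{n-1}-\eps,\ \ \eps-\delta_n,\ \ 2\delta_n
\qquad\text{for }\osp(2|2n),
\end{gather*}
where for $\osp(2|2)$ only the last two roots are present. This base contains an isotropic root, and its graph
is a path. Moreover, $\langle\alpha',\alpha^\vee\rangle=-1$ whenever $\alpha$ is even and $\alpha'$ is a
neighbour of $\alpha$. So the reflection at any $\alpha\in\Pi$, even or odd, replaces each neighbour $\alpha'$
by $\alpha'+\alpha$.

\begin{lemma}\label{disjoint}
The sets $\Pi(F)$ and $\Pi(G)$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ lies in both. It is even, by lemma \ref{strings}(a). Let $\beta\in\Pi$ be an isotropic
root nearest to $\alpha$. If $\beta$ is not a neighbour of $\alpha$, let $\alpha'$ be its neighbour on the way
to $\alpha$, and reflect at $\beta$. This replaces $\alpha'$ by the isotropic root $\alpha'+\beta$, and keeps
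the later roots on the way to $\alpha$ and their pairings with it. The leading weights change by multiples of
$\beta$, which is orthogonal to $\alpha$. After finitely many such steps we obtain a base containing $\alpha$
and an isotropic root, again called $\beta$, such that $\langle\beta,\alpha^\vee\rangle=-1$. Both leading
weights still pair non-trivially with $\alpha$. We use this base for the rest of the proof.

Put $J:=\{\alpha,\beta\}$. The positive roots in the span of $J$ are $\alpha$, $\beta$ and $\alpha+\beta$, as for
$\fsl(2|1)$. If $f_J$ did not involve $X_\beta$, then (S2) would give $(\eta-k\alpha,\beta)=0$ for every monomial
$X_\alpha^k$ in $f_J$. This holds for at most one $k$, so $f_J=1$, contrary to lemma \ref{strings}(a). Thus $f_J$
involves $X_\beta$, and so does $g_J$.

By \eqref{top}, $\chi_J=f_Jg_J$ is the normalized character of an irreducible quotient of a Kac module of the
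subalgebra corresponding to $J$. This Kac module has degree $2$ in $X_\beta$. Hence $f_J$ and $g_J$ both have
degree $1$ in $X_\beta$, and by \eqref{socle} the quotient is the whole Kac module. Therefore
\[
f_J\,g_J=(1+X_\beta)(1+X_\alpha X_\beta)\,\chi_{\{\alpha\}} .
\]
The prime $1+X_\beta$ divides one of the factors, say $f_J$. Since $e^\eta f_J$ is invariant under $s_\alpha$, the
prime $1+X_\alpha X_\beta$ divides $f_J$ too. Then $f_J$ has degree at least $2$ in $X_\beta$, a contradiction.
\end{proof}

\subsection{}
Suppose that neither $F$ nor $G$ is a monomial. By lemmas \ref{strings}(c) and \ref{disjoint}, $\Pi(F)$ and
$\Pi(G)$ are non-empty and disjoint. A shortest segment of the path joining them is a set
$J=\{\alpha_1,\dots,\alpha_l\}$ of consecutive vertices, with $l\geq2$, such that
\[
\Pi(F)\cap J=\{\alpha_1\},\qquad\Pi(G)\cap J=\{\alpha_l\}.
\]
In particular, $(\lambda,\alpha_i)$ is non-zero for $i=1,l$ and zero for $1<i<l$. Write $X_i:=X_{\alpha_i}$, and
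put $\gamma_K:=\sum_{i\in K}\alpha_i$ for $K\subset\{1,\dots,l\}$. We compute the lowest regular coefficient of the
logarithm on both sides of $\chi=fg$.

\begin{lemma}\label{factorlog}
$c_J(f)=c_J(g)=1$.
\end{lemma}

\begin{proof}
We have $g[\alpha_1]=0$, so $f[\alpha_1]=\chi[\alpha_1]=1$. Let $K$ be a subset whose largest element $i$ is at
least $2$, and put $\gamma:=\gamma_K-\alpha_i$. Set $\kappa:=1$ if $i-1\in K$, and $\kappa:=0$ otherwise.

By lemma \ref{strings}, $\eta$ is also the leading weight of $F$ for the reflection of $\Pi$ at $\alpha_i$. In that
base, the coefficient of $-\alpha_i$ in $\gamma+k\alpha_i$ is $\kappa-k$. Hence $f[\gamma+k\alpha_i]=0$ for
$k>\kappa$. If $\kappa=0$, this gives $f[\gamma_K]=0$. If $\kappa=1$, then
$(\eta-\gamma,\alpha_i)=-(\alpha_{i-1},\alpha_i)\neq0$, and $\langle\eta-\gamma,\alpha_i^\vee\rangle=1$ when
$\alpha_i$ is even. So (S1) or (S2) gives $f[\gamma_K]=f[\gamma]$. By induction,
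\[
f_J\equiv1+X_1+X_1X_2+\cdots+X_1X_2\cdots X_l\pmod{X_1^2,\dots,X_l^2}.
\]
Every non-constant term here contains $X_1$. Thus $\log f_J\equiv f_J-1$, and $c_J(f)=1$. The argument for $g$ is
the same, starting from the other end.
\end{proof}

\begin{lemma}\label{charlog}
$c_J(\chi)\le1$.
\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector of $V$. The weight space $V_{\lambda-\gamma_K}$ is spanned by the vectors obtained
by applying the operators $f_{\alpha_i}$, $i\in K$, to $v$, once each and in some order. Orient each edge between
elements of $K$ from the vertex used earlier to the vertex used later. Up to sign, the vector depends only on this
orientation. It is zero if some $i$ with $1<i<l$ is a source, because $f_{\alpha_i}v=0$.

For $K=\{1,\dots,l\}$, an orientation with no interior source is determined by its unique sink. Hence
$\chi[\gamma_K]\le l$.

For a proper subset $K$, such an orientation exists only if $K$ is the union of an initial and a final segment,
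either of which may be empty. It is then unique, and points away from the two ends. The resulting vector is non-zero.
Indeed, if $f_{\alpha_i}$ was applied last, then $e_{\alpha_i}$ removes it and multiplies by a non-zero scalar. Up to
sign, this scalar is $(\lambda,\alpha_i)$ if $i$ is an end vertex, and otherwise the pairing of $\alpha_i$ with its
neighbour in $K$.

It follows that $\chi$ and the polynomial
\[
q:=\Bigl(1+\sum_{i=1}^{l-1}X_1\cdots X_i\Bigr)\Bigl(1+\sum_{i=2}^{l}X_i\cdots X_l\Bigr)
\]
have the same coefficient at every proper divisor of $X_1\cdots X_l$. The coefficient of $X_1\cdots X_l$ is $l-1$ in
$q$ and at most $l$ in $\chi$. Therefore $c_J(\chi)-c_J(q)\le1$. Each of the two factors of $q$ omits a variable, so
$c_J(q)=0$.
\end{proof}

Since $c_J(\chi)=c_J(f)+c_J(g)$, these two lemmas contradict each other. This proves proposition \ref{key} in type I.
\qed

\subsection{}\label{peri}
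Finally we prove theorem \ref{perithm}. Here $\g=\pe(n)=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_0=\gl(n)$,
$\g_1\cong S^2\C^n$ and $\g_{-1}\cong\Lambda^2(\C^n)^*$. The group $W$ is the symmetric group, and we let $\Phi$ be the
root system of $\g_0$. Put $\iota:=\eps_1+\cdots+\eps_n$. The $W$-invariant weights are the multiples of $\iota$, and
each is the weight of a one dimensional module.

The part of the isotropic roots is played by the roots $\beta=\eps_i+\eps_j$, $i<j$. They are primitive in $Q$, and lie
outside $\R\Phi$. The space $[\g_\beta,\g_{-\beta}]$ is spanned by $E_{ii}-E_{jj}$, so we read $(\mu,\beta)$ as
$\mu_i-\mu_j$. Every irreducible $V$ is a quotient of a Kac module $\Lambda(\g_{-1})\otimes V_0$. Call $V$ typical if it
is the whole Kac module. In that case $\ch V=D\ch V_0$, where now $D:=\prod_\beta(1+e^{-\beta})$. Statements
\eqref{socle} and \eqref{top} remain valid. So does lemma \ref{known}, with the type I proof of (c).

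Let $V$ be atypical, and let $\ch V=FG$ with $W$-invariant factors. The transposition of $i$ and $j$ fixes $\beta$ and
changes the sign of $(\cdot,\beta)$. So the argument of \S\ref{inheritproof} gives $d_\beta=0$, and $F,G$ are
supersymmetric. By lemma \ref{edge} and $W$-invariance, one of them, say $F$, has its support in $\C\iota$, hence in a
translate of $\R\iota$.

Choose $\ell$ vanishing on $\iota$ and on no root outside $\R\iota$. Then $F=F^\ell$ divides $(\ch V)^\ell$. If $n\ge3$,
then $\g^\ell=\h$, and $(\ch V)^\ell$ is a monomial by \eqref{top}. If $n=2$, then $\iota=\beta$, and $(\ch V)^\ell$ has
the form $e^\mu$ or $e^\mu(1+e^{-\beta})$, while $1+e^{-\beta}$ does not divide $F$ by lemma \ref{known}(c). In both cases
$F$ is a monomial.

Thus theorem \ref{primethm} holds for $\pe(n)$. Lemma \ref{primes} and \S\ref{nec} now apply as before, and give
conditions (a)--(c) of theorem \ref{mainthm}. Since $\Phi$ is irreducible, (c) matches the typical factors in such a way
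that the corresponding $\g_0$-modules $V_0$ differ by multiples of $\iota$. The Kac modules then differ by one dimensional
twists. \qed

\end{document}
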